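\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the classification of distance-regular graphs with large $a_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koolen and Park determined the distance-regular graphs with diameter at least three, valency $k$ and $a_1\geq\frac12k-1$. Their proof ends with a computer search through intersection arrays of valency up to $945$. In this paper, we give a short proof that needs no computer. The new step is an elementary argument showing that such a graph is a Taylor graph whenever its second largest eigenvalue is less than $b_1-1$.

\bigskip\noindent
{\bf Key Words: distance-regular graphs; Taylor graphs; local eigenvalues}\\
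{\bf 2020 Mathematics Subject Classification: 05E30}
\end{abstract}

\section{Introduction}

In this paper, we give a new proof of the classification of the distance-regular graphs in which the number of triangles on an edge is roughly half the valency or more.

Specifically, let $\Gamma$ be a distance-regular graph with diameter $D\geq3$, valency $k$ and $a_1\geq\frac12k-1$. Koolen and Park \cite[Theorem 11]{kp} proved that $\Gamma$ is a line graph, a Taylor graph, the Johnson graph $J(7,3)$ or the halved $7$-cube. Their proof uses the classification of claw-free distance-regular graphs by Blokhuis and Brouwer \cite{bb}, results on Terwilliger graphs, and a series of case distinctions that bound $k$. Two computer searches, for $k<96$ and for $k\leq945$, then finish it. The theorem has been applied in later work, for example in \cite{bgk}, but we know of no other proof.

In Theorem~\ref{main}, we prove the same statement by comparing the second largest eigenvalue $\theta_1$ with $b_1-1$. The graphs with $c_2=1$ are line graphs, and the remaining graphs with $\theta_1\geq b_1-1$ are read off from \cite[Section 4.4]{bcn}. The list for $\theta_1=b_1-1$ is also what identifies the two exceptional graphs in \cite{kp}. The work lies in the case $\theta_1<b_1-1$, which we settle from first principles in Proposition~\ref{taylor}. If such a graph is not a Taylor graph, then one inequality shows both that $1<\frac{b_1}{\theta_1+1}<2$ and that $\theta_1$ has multiplicity less than $k$. This makes $\theta_1$ irrational, and the trace of the adjacency matrix gives a contradiction. No bound on $k$ is needed, and no small cases are left over.

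Several ingredients come from earlier work. Lemma~\ref{local} is due to Terwilliger, and \cite{kp} also uses it to obtain integrality. The inequality $k_2\geq2c_3$ comes from \cite[Proposition 5]{kp}, and our uses of interlacing follow \cite{shilla,kpy}. Bang, Gavrilyuk and Koolen \cite[Section 2]{bgk} observed that $\theta_1<a_1$ forces $D\leq3$. For graphs without $4$-claws, they also used the clique property of Lemma~\ref{clique} to obtain $\theta_2\geq-1$. We include proofs of all of these in the form we need. As far as we know, Lemma~\ref{mult} and its use in Proposition~\ref{taylor} are new.

The last section, which is not needed for Theorem~\ref{main}, treats the companion case $c_2>\frac12k$.

\section{Definitions and preliminaries}

Graphs are finite and simple, and our notation follows \cite{bcn}. For a vertex $x$ of a connected graph $\Gamma$ with $v$ vertices and diameter $D$, let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$. The subgraph induced on $\Gamma(x)$ is the {\em local graph} at $x$.

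The graph $\Gamma$ is {\em distance-regular} if, for $y\in\Gamma_i(x)$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y$ in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$ depend only on $i$. Then $c_i+a_i+b_i$ equals the valency $k$, and the numbers $k_i=|\Gamma_i(x)|$ satisfy $k_ib_i=k_{i+1}c_{i+1}$. A {\em Taylor graph} is a distance-regular graph with $D=3$, $b_1=c_2$, $b_2=1$ and $c_3=k$. Since $k=1+a_1+b_1$, the three conditions
\[
a_1\geq\tfrac12k-1,\qquad k\geq2b_1,\qquad a_1\geq b_1-1
\]
are equivalent.

Throughout the paper, $\Gamma$ is distance-regular with $D\geq3$. Its adjacency matrix $A$ has distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$, with multiplicities $1=m_0,m_1,\ldots,m_D$. The {\em standard sequence} of an eigenvalue $\theta$ is given by $u_0=1$, $u_1=\theta/k$ and
\[
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(1\leq i\leq D),
\]
where $b_D=0$. The equation for $i=1$ can be written as
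\begin{equation}\label{u2}
b_1(u_1-u_2)=(\theta+1)(1-u_1).
\end{equation}

We need the following standard facts.

\begin{lemma}[{\cite[Section 4.1]{bcn}}]\label{std}\
\begin{enumerate}
\item[$(i)$] Let $\theta\neq k$ be an eigenvalue with multiplicity $m$ and standard sequence $(u_i)$. Then $\sum_ik_iu_i=0$ and $\sum_ik_iu_i^2=v/m$, and the matrix $(u_{d(x,y)})_{x,y}$ is positive semidefinite of rank $m$.
\item[$(ii)$] If $D=3$, then $\theta_1,\theta_2,\theta_3$ are the eigenvalues of
\[
T=\begin{bmatrix}-1&b_1&0\\ 1&a_1+1-c_2&b_2\\ 0&c_2&a_3-b_2\end{bmatrix}.
\]
\end{enumerate}
\end{lemma}

The eigenvalues of a principal submatrix of a real symmetric matrix interlace those of the whole matrix (see \cite[Section 3.3]{bcn}). This has three consequences.
\begin{enumerate}
\item[(I1)] We have $\theta_1>0$, because $\Gamma$ has an induced path on four vertices.
\item[(I2)] If $\Gamma$ has an induced subgraph that is the disjoint union of an $r$-regular graph and an $s$-regular graph, then $\theta_1\geq\min\{r,s\}$.
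\item[(I3)] If $D=3$, then $\theta_2$ lies in the closed interval with ends $-1$ and $a_3-b_2$. To see this, symmetrize $T$ by a diagonal similarity and delete the middle row and column.
\end{enumerate}

\begin{lemma}[{Terwilliger, cf.\ \cite[Theorems 4.4.3 and 4.4.4]{bcn}}]\label{local}
Let $\theta$ be a non-zero eigenvalue of $\Gamma$ with $-1<\theta<k$ and multiplicity less than $k$. Then $\theta=\theta_1$, and $\frac{b_1}{\theta_1+1}$ is an algebraic integer.
\end{lemma}

\begin{proof}
Let $L$ be the adjacency matrix of the local graph at $x$. Take any non-zero eigenvalue $t$ of $\Gamma$ with $-1<t<k$, let $(u_i)$ be its standard sequence, and put $\eta(t)=-1-\frac{b_1}{t+1}$. The principal submatrix of $(u_{d(y,z)})_{y,z}$ on $\Gamma(x)$ is
\[
G=I+u_1L+u_2(J-I-L),
\]
where $J$ is the all-ones matrix. The all-ones vector $\mathbf 1$ is an eigenvector of $G$ with eigenvalue $1+a_1u_1+b_1u_2=t^2/k\neq0$. By (\ref{u2}), we have $u_1>u_2$, and $G$ acts on $\mathbf 1^\perp$ as $(u_1-u_2)(L-\eta(t)I)$.

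For $t=\theta_1$, positive semidefiniteness shows that every eigenvalue of $L$ on $\mathbf 1^\perp$ is at least $\eta(\theta_1)$. For $t=\theta$, the $k\times k$ matrix $G$ is singular, so $\eta(\theta)$ is an eigenvalue of $L$ on $\mathbf 1^\perp$. Hence $\eta(\theta)$ is an algebraic integer and $\eta(\theta)\geq\eta(\theta_1)$. As $\eta$ is strictly increasing, $\theta=\theta_1$.
\end{proof}

The following classical results are used only in the proof of Theorem~\ref{main}.

\begin{theorem}\label{known}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq3$.
\begin{enumerate}
\item[$(i)$] (Mohar and Shawe-Taylor \cite{mst}, cf.\ \cite[Theorem 4.2.16]{bcn}) If $\Gamma$ is a line graph, then it is a polygon, the line graph of a Moore graph, or the flag graph of a regular generalized $D$-gon of order $(s,s)$.
\item[$(ii)$] (\cite[Theorem 4.4.3 (ii)]{bcn}) If $c_2\geq2$ and $\theta_1>b_1-1$, then $\Gamma$ is the icosahedron.
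\item[$(iii)$] (\cite[Theorem 4.4.11]{bcn}) If $c_2\geq2$ and $\theta_1=b_1-1$, then $\Gamma$ is a Hamming graph, a Doob graph, a locally Petersen graph, a Johnson graph, a halved cube or the Gosset graph.
\end{enumerate}
\end{theorem}

\section{Distance-regular graphs with large $a_1$}

In this section we assume that $a_1\geq\frac12k-1$. We begin with two counting lemmas.

\begin{lemma}\label{clique}
If $d(x,z)=2$, then $\Gamma(z)\cap\Gamma_3(x)$ is a clique.
\end{lemma}

\begin{proof}
Suppose that $w$ and $w'$ are distinct non-adjacent vertices of this set. Each has $a_1$ neighbors in $\Gamma(z)$, and these lie in $\Gamma(z)\setminus(\Gamma(x)\cup\{w,w'\})$, a set of size $k-c_2-2$. So $w$ and $w'$ have at least $2a_1-(k-c_2-2)\geq c_2$ common neighbors in $\Gamma(z)$. Together with $z$, this gives more than $c_2$ common neighbors, which is impossible.
\end{proof}

\begin{lemma}\label{count}
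Suppose that $D=3$, that $c_3>a_1$, and that $\Gamma$ is not a Taylor graph. Then
\begin{enumerate}
\item[$(i)$] either $a_3=0$ and $b_2=1$, or $b_2\leq a_3$;
\item[$(ii)$] $k_2\geq2c_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $k_2b_2=k_3c_3$, part $(ii)$ is equivalent to $k_3\geq2b_2$.

If $a_3=0$, then $b_2=1$ by Lemma~\ref{clique}. Moreover $k_3\geq2$, since $k_3=1$ would give $k_2=c_3=k$ and $b_1=c_2$, making $\Gamma$ a Taylor graph.

If $a_3>0$, fix a vertex $x$ and take adjacent vertices $w,w'\in\Gamma_3(x)$. As $c_3>a_1$, some neighbor $z$ of $w$ in $\Gamma_2(x)$ is not adjacent to $w'$. The clique $\Gamma(z)\cap\Gamma_3(x)$ contains $w$ but not $w'$, so its other $b_2-1$ vertices are among the remaining $a_3-1$ neighbors of $w$ in $\Gamma_3(x)$. Hence $b_2\leq a_3$. Next, $x$ and $w'$ are both at distance two from $z$, so each has $b_2$ neighbors in $\Gamma_3(z)$. They have no common neighbor, and hence $k_3\geq2b_2$.
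\end{proof}

\subsection{The case $\theta_1<b_1-1$}

In this subsection we assume in addition that $\theta_1<b_1-1$. Write $\theta=\theta_1$, let $(u_i)$ be its standard sequence, and put
\[
\beta=\frac{b_1}{\theta+1}>1,\qquad p=-ku_2 .
\]
Note that $0<\theta<b_1-1\leq a_1$. Equation (\ref{u2}) becomes
\begin{equation}\label{kp}
k-\theta=\beta(\theta+p).
\end{equation}
Substituting $k\geq2b_1=2\beta(\theta+1)$ gives
\begin{equation}\label{p}
p\geq2+\theta\Bigl(1-\frac1\beta\Bigr)>2 .
\end{equation}

\begin{lemma}\label{three}
We have $D=3$, $c_3\geq a_1+3$ and $u_3<2u_2<0$.
\end{lemma}

\begin{proof}
If $d(x,y)=4$, then (I2) applied to $\Gamma(x)\cup\Gamma(y)$ gives $\theta\geq a_1$, which is false. So $D=3$. Applied to $\Gamma(x)\cup\Gamma_3(x)$, it gives $\theta\geq\min\{a_1,a_3\}$, and hence $\theta\geq a_3$. We have $u_2<0$ by (\ref{p}), and $(\theta-a_3)u_3=c_3u_2$. Therefore $\theta>a_3$ and
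\[
\frac{u_3}{u_2}=\frac{k-a_3}{\theta-a_3}\geq\frac k\theta>2 .
\]
Finally, $a_3<\theta<b_1-1$ gives $c_3=k-a_3\geq k-b_1+2=a_1+3$.
\end{proof}

In particular, Lemma~\ref{count} applies unless $\Gamma$ is a Taylor graph. The next lemma is the main step.

\begin{lemma}\label{mult}
If $\Gamma$ is not a Taylor graph, then $\theta>3$, $\beta<2$ and $m_1<k$.
\end{lemma}

\begin{proof}
The relation $\sum_ik_iu_i=0$ reads
\begin{equation}\label{orth}
\theta+1=k_2|u_2|+k_3|u_3|,
\end{equation}
where $|u_2|=p/k$ and $|u_3|>2p/k$. Since $k_2\geq2c_3$ and $k_3>a_3$, we obtain from (\ref{orth}) and (\ref{p}) that
\[
\theta+1>(2c_3+2a_3)\frac pk=2p\geq4+2\theta\Bigl(1-\frac1\beta\Bigr).
\]
This forces $\theta>3$ and $\beta<2$. In particular $\theta>\beta$, so (\ref{p}) gives $p>1+\beta$.

As $|u_3|>|u_2|=p/k$, equation (\ref{orth}) also yields
\[
k_2+k_3\leq\frac kp(\theta+1)\qquad\text{and}\qquad k_2u_2^2+k_3u_3^2\geq\frac pk(\theta+1).
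\]
By (\ref{kp}), we have $k+p=(1+\beta)(\theta+p)$. Hence, by Lemma~\ref{std} $(i)$,
\begin{align*}
\frac{kv}{m_1}-v
&=k\sum_ik_iu_i^2-\sum_ik_i\\
&\geq\bigl(k+\theta^2+p(\theta+1)\bigr)-\Bigl(1+k+\frac kp(\theta+1)\Bigr)\\
&=\frac{\theta+1}{p}\bigl(p(\theta+p)-(k+p)\bigr)\\
&=\frac{\theta+1}{p}\,(\theta+p)(p-1-\beta)>0 .
\end{align*}
Thus $m_1<k$.
\end{proof}

\begin{proposition}\label{taylor}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq3$ and $a_1\geq\frac12k-1$. If $\theta_1<b_1-1$, then $\Gamma$ is a Taylor graph.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{count} $(i)$ we have $a_3-b_2\geq-1$, so (I3) gives
\begin{equation}\label{theta2}
-1\leq\theta_2\leq a_3-b_2 .
\end{equation}
By Lemmas~\ref{mult} and~\ref{local}, $\beta$ is an algebraic integer strictly between $1$ and $2$. Hence $\theta_1$ is irrational. Its algebraic conjugates are irrational eigenvalues of $\Gamma$ with multiplicity $m_1<k$. By (\ref{theta2}) and Lemma~\ref{local}, $\theta_2$ is not one of them. So $\theta_3$ is the only other conjugate of $\theta_1$. It follows that $m_3=m_1$ and that $\theta_2=\tr T-(\theta_1+\theta_3)$ is an integer. Now
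\begin{equation}\label{trace}
0=\tr A=(k+m_2\theta_2)+m_1(\theta_1+\theta_3).
\end{equation}
We show that the first summand is non-negative and the second is positive, which is a contradiction.

For the first summand we use Lemma~\ref{count} $(i)$. If $b_2\leq a_3$, then
\[
\det(T+I)=-b_1(a_3-b_2+1)\neq0,
\]
so $\theta_2\neq-1$ and hence $\theta_2\geq0$. If $a_3=0$ and $b_2=1$, then $k_2=kk_3$, and $\theta_2=-1$ by (\ref{theta2}). The standard sequence of $\theta_2$ is then $(1,-\frac1k,-\frac1k,1)$, and Lemma~\ref{std} $(i)$ gives $m_2=k$. In both cases $k+m_2\theta_2\geq0$.

For the second summand, we have $k_2\geq2c_3\geq2(a_1+3)$ and $a_1>\theta_1>3$. Therefore
\[
c_2=\frac{kb_1}{k_2}\leq\frac{2(a_1+1)^2}{2(a_1+3)}<a_1 .
\]
Since $\tr T=(a_1-c_2)+(a_3-b_2)$, it follows from (\ref{theta2}) that $\theta_1+\theta_3\geq a_1-c_2>0$. This contradicts (\ref{trace}).
\end{proof}

\begin{remark}
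The bound on $a_1$ in Proposition~\ref{taylor} cannot be lowered. The Klein graph has intersection array $\{7,4,1;1,2,7\}$, so it is not a Taylor graph, although $a_1=\frac12k-\frac32$ and $\theta_1=\sqrt7<b_1-1$.
\end{remark}

\subsection{The classification}

We can now prove the theorem of Koolen and Park.

\begin{theorem}\label{main}
A distance-regular graph $\Gamma$ with diameter $D\geq3$, valency $k$ and $a_1\geq\frac12k-1$ is one of the following:
\begin{enumerate}
\item[(1)] a polygon;
\item[(2)] the line graph of a Moore graph;
\item[(3)] the flag graph of a regular generalized $D$-gon of order $(s,s)$, for some $s$;
\item[(4)] a Taylor graph;
\item[(5)] the Johnson graph $J(7,3)$;
\item[(6)] the halved $7$-cube.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c_2=1$, then each local graph is a disjoint union of cliques of size $a_1+1$. There are exactly two of them, as $a_1+1<k\leq2(a_1+1)$. So every edge lies in one maximal clique and every vertex lies in two. Hence $\Gamma$ is a line graph, and Theorem~\ref{known} $(i)$ gives (1), (2) or (3).

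Let $c_2\geq2$. If $\theta_1<b_1-1$, then $\Gamma$ is a Taylor graph by Proposition~\ref{taylor}. If $\theta_1>b_1-1$, then $\Gamma$ is the icosahedron, which is also a Taylor graph. If $\theta_1=b_1-1$, we test the condition $k\leq2a_1+2$ on the list in Theorem~\ref{known} $(iii)$.
\begin{itemize}
\item Hamming and Doob graphs have $k=D(a_1+1)$, and locally Petersen graphs have $k=10$ and $a_1=3$. None of these satisfies the condition.
\item The Johnson graph $J(n,D)$ with $n\geq2D$ has $k=D(n-D)$ and $a_1=n-2$. The condition reads $(D-2)(n-D-2)\leq2$, so $D=3$ and $n\in\{6,7\}$.
\item The halved $n$-cube with $n\geq6$ has $k=\binom n2$ and $a_1=2(n-2)$. The condition reads $n^2-9n+12\leq0$, so $n\in\{6,7\}$.
\end{itemize}
As $J(6,3)$, the halved $6$-cube and the Gosset graph are Taylor graphs, one of (4), (5) and (6) holds.
\end{proof}

\section{Distance-regular graphs with large $c_2$}

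The results of \cite{kp} also cover the case where two non-adjacent vertices have many common neighbors. This case is due to Brouwer and Koolen \cite{bk} and needs no computer. For completeness we give a version of the argument of \cite[Proposition 5]{kp}. It uses the standard inequalities $c_2\leq c_3$, and $c_j\leq b_i$ for $i+j\leq D$ \cite[Proposition 4.1.6]{bcn}.

\begin{proposition}
If $D\geq3$ and $c_2>\frac12k$, then $D=3$ and $\Gamma$ is bipartite or a Taylor graph.
\end{proposition}

\begin{proof}
We have $b_2<c_2$, so $D=3$. Also $a_1<k-b_1\leq k-c_2<c_3$. Any two vertices of $\Gamma_2(z)$ have a common neighbor in $\Gamma(z)$, so
\begin{equation}\label{star}
\Gamma_2(x)\cap\Gamma_2(w)=\emptyset\quad\text{whenever } d(x,w)=3 .
\end{equation}
If $w,w'\in\Gamma_3(x)$ were adjacent, then, as $c_3>a_1$, some neighbor of $w$ in $\Gamma_2(x)$ would be at distance two from $w'$, contrary to (\ref{star}). So $a_3=0$.

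Take adjacent vertices $z\in\Gamma_2(x)$ and $w\in\Gamma_3(x)$. By (\ref{star}) and $a_3=0$, the neighbors of $z$ in $\Gamma_2(x)$ are precisely the common neighbors of $z$ and $w$. Thus $a_2=a_1$. If $b_2=1$, this gives $b_1=c_2$, and $\Gamma$ is a Taylor graph. Otherwise $z$ has a second neighbor $w'\in\Gamma_3(x)$, and $d(w,w')=2$. All neighbors of $w$ lie in $\Gamma_2(x)$, so by (\ref{star}) none lies in $\Gamma_2(w')$. Hence $a_1=a_2=a_3=0$, and $\Gamma$ is bipartite.
\end{proof}

\end{document}
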